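\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sq}{\square}
\newcommand{\ts}{\otimes}
\newcommand{\eps}{\epsilon}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\sub}[2]{\bigskip\noindent(#1) {\it #2}\quad}
\newcommand{\stm}[2]{\medskip(#1) {\bf #2.}\quad}
\newcommand{\Proof}{\smallskip{\it Proof.}\quad}

\begin{document}

\title{\bf Composition of relative correspondences\\ without general position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hanamura organized the higher correspondences between smooth varieties, projective over a quasi-projective base, into a quasi DG category. We construct a DG category of such correspondences. Its morphisms are algebraic cycles with integer coefficients, and the classical composition formula applies to every pair of them. No projectivity or quasi-projectivity is assumed. We deduce that Bloch's cycle complexes of the fiber products themselves form an $A_\infty$-category extending the classical composition, and we prove that no such extension is strictly associative.
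\end{abstract}

Let $X$, $Y$, $Z$ be smooth projective varieties over a field $k$. A higher correspondence from $X$ to $Y$ is a chain in Bloch's cycle complex $\cZ(X\times Y)$. It is composed with a correspondence from $Y$ to $Z$ by the formula
$$uv=p_{13\,*}(p_{12}^*u\cdot p_{23}^*v),\eqno{(*)}$$
provided the two pull-backs meet properly. The moving lemma shows that there are enough such pairs.

Over a base $S$ the cycles have to stay on $X\times_SY$, and then they cannot be moved. For example, let $p$ be a rational point of a smooth curve $S$. The correspondences of degree zero from $p$ to $S$, and those from $S$ to $p$, are the multiples of the point. Two non-zero ones never meet properly.

Corti and Hanamura [8] composed rational equivalence classes of relative correspondences by refined intersection. Hanamura [12] developed the theory at the level of chains, for $S$ quasi-projective and for smooth varieties projective over $S$. He enlarges $\cZ(X\times_SY)$ to a quasi-isomorphic complex, which we denote by $F^H(X,Y)$, and in place of a composition he constructs a diagram
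$$F^H(X,Y)\ts F^H(Y,Z)\ \overset{\sim}{\longleftarrow}\ F^H(X,Y,Z)\longrightarrow F^H(X,Z).$$
There are similar diagrams for longer sequences of varieties, and a system of diagonal cycles in place of identities. The resulting structure is a {\it quasi DG category} [13].

We shall replace these diagrams by maps, and remove the hypotheses on the varieties. Let $k$ be any field and $S$ any separated $k$-scheme. A {\it smooth variety over $S$} will mean a smooth, separated, equidimensional $k$-scheme of finite type with an arbitrary $k$-morphism to $S$. Let
$$\cZ_S(X,Y)\subset\cZ(X\times_SY)$$
be the subcomplex of cycles whose support is proper over $X$. If $Y$ is proper over $S$, it is the whole cycle complex.

\medskip
{\bf Theorem A.}\quad{\it The smooth varieties over $S$ are the objects of a canonical DG category $F_S$ over $\ZZ$ with the following properties.

{\rm(1)} The complex $F_S(X,Y)$ is free on a set of subvarieties of products $X\times T\times Y\times\sq^n$, where $T$ runs over explicit smooth varieties. Any two composable generators meet properly, and their composition is given by $(*)$, with a Koszul sign. The identity of $X$ is the diagonal.

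{\rm(2)} There is a canonical injective quasi-isomorphism $\iota:\cZ_S(X,Y)\to F_S(X,Y)$. It is the identity on the cycles that are equidimensional over $X$ in the sense of {\rm(2.3)}, in particular on finite correspondences.

{\rm(3)} The composition induced on Chow groups is that of Corti and Hanamura. Under the hypotheses of {\rm[12]}, the composition agrees with Hanamura's in the derived category.

{\rm(4)} There are quasi-equivalent quotients $F^{\QQ}_S$ of $F_S\ts\QQ$ on which the product of cycles is a DG functor $F^\QQ_S\ts F^\QQ_{S'}\to F^\QQ_{S\times S'}$. It makes $F^\QQ_{\Spec k}$ a symmetric monoidal DG category.}
\medskip

One can also leave the cycle complexes as they are. We write $|u|\subset X\times Y$ for the support of a chain, and $\circ$ for the composition of relations.

\medskip
{\bf Theorem B.}\quad{\it The complexes $\cZ_S(X,Y)$ are the morphism complexes of an $A_\infty$-category over $\ZZ$, quasi-isomorphic to $F_S$, whose operations $m_q$ have the following properties.

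{\rm(1)} If $u$ and $v$ meet properly, $m_2(u,v)$ is given by $(*)$. If $q\ge3$, then $m_q$ vanishes on properly intersecting sequences.

{\rm(2)} For every sequence, $m_q(u_1,\dots,u_q)$ is supported on $|u_1|\circ\cdots\circ|u_q|$.

{\rm(3)} The diagonals are strict units.}
\medskip

For $X=Y=S$ this extends the intersection product on the cycle complex of any smooth variety to all pairs of chains, the product of $u$ and $v$ being supported on $|u|\cap|v|$.

One would like to have both theorems at once, that is, a DG category containing the cycle complexes in which $(*)$ holds whenever it makes sense. There is no such category, even for $S=\Spec k$.

\medskip
{\bf Theorem C.}\quad{\it Let $\phi$ be a system of additive maps from the groups of degree zero of the complexes $\cZ_S(X,Y)$ to the morphism groups of a $\ZZ$-linear category. If $\phi(uv)=\phi(u)\phi(v)$ whenever $u$ and $v$ meet properly, then $\phi$ factors through rational equivalence. The same holds if only varieties projective over $S$ are considered.}
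\medskip

Thus $m_3$ cannot be zero in Theorem B, and in Theorem A (2) the multiplicativity of $\iota$ on equidimensional cycles cannot be extended to all properly intersecting pairs.

DG categories of cycles were known in situations where cycles can be moved. Bondarko [4] constructed one over a field. Levine [19] constructed one for schemes smooth and projective {\it over} a regular base, from the equidimensional cycles of Friedlander and Voevodsky [10] and a resolution of sheaves on the base. Kriz and May [16] replaced the partially defined product on a cycle complex by an $E_\infty$-structure on a different complex. Over a general base, the categories of motivic sheaves of [6] and [24] have DG enhancements, and Jin [14] found the Corti--Hanamura category inside motivic sheaves. So for proper morphisms we do not claim as new the existence of some DG category with the expected homology. The morphisms in those enhancements are not cycles, however, and they are related to $(*)$ only after passing to homology. Our results concern the cycles themselves, and use no sheaves, resolution of singularities or alterations. At the level of Chow groups, correspondences with supports between non-proper varieties are treated in [5].

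We explain the idea. De Rham [9] regularized currents by means of a smoothing operator homotopic to the identity. We look for correspondences $\theta$ and $\eta$ from $X$ to itself, supported on the diagonal, such that
$$d\eta=\Delta_X-\theta$$
and $\theta$ is flat over $X\times X$. For ordinary cycles on a variety of positive dimension, these requirements contradict each other. They can be met on the deformation $D_X$ of $X\times X$ to the normal bundle of the diagonal, the algebraic form of the tangent groupoid of Connes [7]. If $t$ is the deformation parameter, $\theta$ is the graph of $t$ over $X\times X\times\Gm$, and $\eta$ is essentially its closure. This is the mechanism of Rost's Gysin map [21]. That map involves the inverses of two quasi-isomorphisms, given by localization and by homotopy invariance. We do not invert them. Instead we allow cycles to depend on any number of factors $Y$, $D_Y$ and $Y\times Y\times\Gm$, and the same two theorems show that this does not change the homology.

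In \S1 we construct the enlarged complexes, and in \S2 their composition. The cycles $\theta$ and $\eta$ appear in \S3, where we prove Theorem A (1)--(3). Theorems B and C are proved in \S4 and \S5, and Theorem A (4) in \S6. Our comparison with [12] concerns the composition in the derived category. We do not compare the higher homotopies of the two constructions.

\setcounter{section}{-1}

\section{Basic notions}

\sub{0.1}{Conventions.}
Apart from the base $S$, schemes are separated and of finite type over $k$. A subvariety is an integral closed subscheme, and $\dim\emptyset=-\infty$. Direct sums indexed by smooth varieties run over a fixed set of them which meets every isomorphism class.

Complexes are graded homologically, and the Koszul sign rule is in force. Correspondences are composed from left to right. Let $W\subset X\times Y$ and $W'\subset Y\times Z$ be closed sets, proper over $X$ and $Y$ respectively. Then $W\circ W'$ denotes the image of $W\times_YW'$ in $X\times Z$. It is closed and proper over $X$.

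\sub{0.2}{Cycle complexes.}
Let $\sq=\PP^1-\{1\}$. The faces of $\sq^n$, among which we count $\sq^n$, are obtained by setting some coordinates equal to $0$ or $\infty$. For a scheme $M$, a subvariety $V\subset M\times\sq^n$ and a face $\sigma$, put
$$V_\sigma=V\cap(M\times\sigma),\qquad \|V_\sigma\|=\dim V-\codim\sigma .$$
We call $V$ {\it admissible} if $\dim V_\sigma\le\|V_\sigma\|$ for all $\sigma$, and {\it degenerate} if it is pulled back along a coordinate projection $\sq^n\to\sq^{n-1}$. The group $\cZ_a(M,n)$ is the free abelian group on the admissible subvarieties of dimension $a+n$, modulo the degenerate ones. With the boundary $\partial=\sum(-1)^{i-1}(\partial_i^0-\partial_i^\infty)$ these groups form the complex $\cZ_a(M)$. We put $\cZ(M)=\bigoplus_a\cZ_a(M)$.

We use two theorems, valid for every scheme $M$.

\smallskip
(L) {\it If $C\subset M$ is closed, then $\cZ(M)/\cZ(C)\to\cZ(M-C)$ is a quasi-isomorphism.}

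(H) {\it If $E\to M$ is a vector bundle of rank $r$, then the pull-back $\cZ_a(M)\to\cZ_{a+r}(E)$ is a quasi-isomorphism.}
\smallskip

\noindent The first is due to Bloch [2] for quasi-projective schemes and to Levine [18, Theorem 1.7] in general; see [20] for the cubical form. It reduces the second to the case of a trivial bundle on an affine scheme, for which see [1] and [17].

\sub{0.3}{Intersection of cycles.}
Let $i:N\to M$ be a regular embedding of codimension $r$, and $V$ an integral scheme of dimension $a$ over $M$. The refined Gysin map gives a class $i^![V]\in\CH_{a-r}(V\times_MN)$. If $\dim(V\times_MN)\le a-r$, this class is a cycle, since in top dimension there are no rational equivalences. We apply this to the diagonal $\delta_Y$ of a smooth variety $Y$, and to the faces of cubes.

Gysin maps commute with proper push-forward, with flat pull-back, with external products and with each other, and they are functorial [11, Chapter 6]. Each of these statements is an identity in a group $\CH_b$ of a fiber product, or of its image. It is an identity of cycles as soon as that scheme has dimension at most $b$. All identities between cycles in \S2 are obtained in this way.

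\section{The complexes $A(X,Z)$}

\sub{1.1}{Letters.}
Let $Y$ be a smooth variety of dimension $r$, and $\mathcal I$ the ideal of the diagonal of $Y\times Y$. Let
$$D_Y=\Spec\Bigl(\,\bigoplus_{n\in\ZZ}\mathcal I^nt^{-n}\Bigr)\longrightarrow Y\times Y\times\mathbb A^1\qquad(\mathcal I^n=\mathcal O\text{ for }n\le0)$$
be the deformation to the normal bundle. It is smooth of dimension $2r+1$. The divisor of $t$ is the tangent bundle $TY$, which lies over the diagonal. Its complement is
$$G_Y=Y\times Y\times\Gm .$$
We regard $Y$ as a scheme over $Y\times Y$ by the diagonal, and we call $Y$, $D_Y$, $G_Y$ the {\it letters of type $Y$}. They have a degree and a weight:
$$\begin{array}{c|ccc}
&Y&D_Y&G_Y\\ \hline
\deg&1&0&-1\\
\wt&0&r&r
\end{array}$$

For schemes $C$ and $T$ over $Y\times Y$, write $C_T=C\times_{Y\times Y}T$. There are maps of complexes
$$\cZ_a(C_Y)\overset{\alpha}{\longrightarrow}\cZ_{a+r}(C_{D_Y})\overset{\beta}{\longrightarrow}\cZ_{a+r}(C_{G_Y}).\eqno{(1.1.a)}$$
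Here $\alpha$ is the pull-back to $C_{TY}$ followed by the inclusion, and $\beta$ is the restriction. One has $\beta\alpha=0$.

\stm{1.1.1}{Lemma}{\it For every $C$, the total complex of {\rm(1.1.a)} is acyclic.}

\Proof The scheme $C_{TY}$ is a vector bundle of rank $r$ over $C_Y$. It is closed in $C_{D_Y}$, with complement $C_{G_Y}$. Apply (H) and (L).

\sub{1.2}{Words and supports.}
A {\it word} is a sequence $w=(T_1,\dots,T_m)$ of letters, with $m\ge0$, of arbitrary types $Y_1,\dots,Y_m$. Its degree and weight are the sums of those of its letters. There is a map
$$T_w=\prod T_i\longrightarrow P_w=\prod(Y_i\times Y_i).$$

Let $X$ and $Z$ be smooth varieties. We write a point of $X\times P_w\times Z$ as $(x;y_1,y_1';\dots;y_m,y_m';z)$, and put $y_{m+1}=z$. An irreducible closed set $C\subset X\times P_w\times Z$ is {\it bounded} if the following holds for some renumbering of the letters.

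\smallskip
(B) Let $R\supset k$ be a valuation ring with fraction field $K$, take a $K$-point of $C$, and let $1\le i\le m+1$. If $x,y_1',\dots,y'_{i-1}$ extend to $R$-points, then so does $y_i$.
\smallskip

\noindent A closed set is bounded if its irreducible components are. The bounded sets are stable under closed subsets and finite unions. The condition serves only to make the push-forwards below proper.

The {\it support} $\supp C$ is the image in $X\times Z$ of
$$C\cap\{y_1=y_1',\ \dots,\ y_m=y_m'\}.$$
It can be much smaller than the image of $C$.

\stm{1.2.1}{Lemma}{\it Let $C\subset X\times P_w\times Z$ be bounded.

{\rm(1)} The set $\supp C$ is closed and proper over $X$. For the empty word, a closed set is bounded if and only if it is proper over $X$.

{\rm(2)} The projection forgetting $(y_i,y_i')$ is proper on $C\cap\{y_i=y_i'\}$. The image is bounded and has the same support as $C$.

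{\rm(3)} Let $C'\subset Z\times P_{w'}\times Z'$ be bounded. Then $C\times_ZC'\to X\times P_{ww'}\times Z'$ is proper. The image is bounded and has support $\supp C\circ\supp C'$.}

\Proof We may assume that $C$ and $C'$ are irreducible and satisfy (B). We use the valuative criterion.

In (1), if $x$ extends to $R$, then so do $y_1=y_1'$, $y_2=y_2'$, \dots, $z$ in turn. In (2), the forgotten coordinate $y_i=y_i'$ extends as soon as $x,y_1',\dots,y_{i-1}'$ do. In (3), the forgotten coordinate $z$ extends as soon as $x,y_1',\dots,y_m'$ do. This proves the properness assertions.

A $K$-point of one of the images lifts after an extension of $K$. The valuation can be prolonged to that extension, and this does not affect whether a $K$-point extends to the valuation ring. Hence the same observations prove (B) for the images, if in (3) the letters of $w$ are numbered before those of $w'$. The assertions on supports follow from the definition.

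\sub{1.3}{The complex.}
A {\it generator} from $X$ to $Z$ is a pair $w\ts V$. Here $w$ is a word and
$$V\subset X\times T_w\times Z\times\sq^n$$
is an admissible non-degenerate subvariety, such that the closure $C(V)$ of its image in $X\times P_w\times Z$ is bounded. We often write just $V$. Its {\it support} is $|V|=\supp C(V)$, its {\it degree} is $\deg w+n$, and its {\it index} is
$$\dim V-\dim X-\wt w-n.$$
Let $A(X,Z)$ be the free abelian group on the generators. Degenerate subvarieties are set equal to zero.

Define an operator $d_i$, acting on the $i$-th letter, by
$$d_i=\begin{cases}\eps_i-\alpha_i&\text{if }T_i=Y_i,\\ -\beta_i&\text{if }T_i=D_{Y_i},\\ 0&\text{if }T_i=G_{Y_i}.\end{cases}$$
The maps $\alpha_i$ and $\beta_i$ are those of (1.1.a), and they replace the letter by $D_{Y_i}$ and $G_{Y_i}$ respectively. The map $\eps_i$ erases the letter $Y_i$ and pushes the cycle forward along it. This is allowed by (1.2.1)(2). Put
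$$d(w\ts V)=\sum_i(-1)^{\deg T_1+\cdots+\deg T_{i-1}}d_i(w\ts V)+(-1)^{\deg w}\,w\ts\partial V.\eqno{(1.3.a)}$$
Each $d_i$ lowers the degree of its letter by one, if an erased letter is given degree zero. Operators on different letters commute, by the base change formula for flat pull-back and proper push-forward, and they commute with $\partial$. Since $\beta\alpha=0$, it follows that $dd=0$.

The differential preserves the index and does not enlarge supports. So for a closed set $W\subset X\times Z$, the generators with $|V|\subset W$ span a subcomplex $A_W(X,Z)$. Those among them with the empty word span a smaller subcomplex $\cZ_W(X,Z)$. By (1.2.1)(1) it is the union of the complexes $\cZ(W')$, for the closed sets $W'\subset W$ that are proper over $X$.

\stm{1.3.1}{Proposition}{\it The inclusion $\cZ_W(X,Z)\subset A_W(X,Z)$ is a quasi-isomorphism.}

\Proof Filter $A_W(X,Z)$ by the length of the words. This is an increasing and exhaustive filtration by subcomplexes, whose first term is $\cZ_W(X,Z)$. We show that the graded piece of length $m\ge1$ is acyclic.

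The operators $\eps_i$ vanish on this piece. It is therefore a direct sum over the sequences of types $(Y_1,\dots,Y_m)$. Fix one, and put $P=\prod(Y_i\times Y_i)$. The corresponding summand is a filtered union, over the bounded sets $C\subset X\times P\times Z$ with $\supp C\subset W$, of the total complexes
$$\bigoplus_w\cZ(C\times_PT_w),$$
where $w$ runs over the $3^m$ words of these types. Filter such a complex by the degree of $(T_1,\dots,T_{m-1})$. The filtration is finite, and up to signs and shifts its graded pieces are sums of total complexes (1.1.a) for $Y=Y_m$. These are acyclic by (1.1.1).

\section{Composition of cycles}

\sub{2.1}{Properly intersecting sequences.}
Let $V_i$ be a generator from $X_{i-1}$ to $X_i$, for $1\le i\le q$. The sequence $(V_1,\dots,V_q)$ is {\it properly intersecting}, or briefly {\it proper}, if
$$\dim\bigl((V_i)_{\sigma_i}\times_{X_i}\cdots\times_{X_{j-1}}(V_j)_{\sigma_j}\bigr)\le\sum_{l=i}^j\|(V_l)_{\sigma_l}\|-\sum_{l=i}^{j-1}\dim X_l\eqno{(2.1.a)}$$
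for all $i\le j$ and all faces $\sigma_l$. A sequence of chains is proper if every sequence of generators occurring in them is proper. For empty words this is the usual condition that the pull-backs of the cycles and the faces intersect properly.

\sub{2.2}{The product.}
Let $w\ts V$ from $X$ to $Y$ and $w'\ts V'$ from $Y$ to $Z$ be a proper pair, with cubes $\sq^n$ and $\sq^{n'}$. By (0.3), $\delta_Y^!(V\times V')$ is a cycle on $V\times_YV'$. By (1.2.1)(3) and base change, the projection
$$p:V\times_YV'\longrightarrow X\times T_{ww'}\times Z\times\sq^{n+n'}$$
is proper. Define
$$(w\ts V)(w'\ts V')=(-1)^{n\deg w'}\;ww'\ts p_*\delta_Y^!(V\times V').\eqno{(2.2.a)}$$
This is formula $(*)$, in which $T_w$ and $T_{w'}$ are carried along like the cubes. The cycle is admissible by (2.1.a), and by (1.2.1)(3) it lies in $A_{|V|\circ|V'|}(X,Z)$. Degrees and indices add. The diagonal $\Delta_X$, with the empty word, is a cycle of degree and index zero.

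\stm{2.2.1}{Proposition}{\it
{\rm(1)} A proper sequence remains proper if $V_i$ is replaced by a generator occurring in one of the terms of $dV_i$, or if $V_i,V_{i+1}$ are replaced by a generator occurring in $V_iV_{i+1}$, or if a diagonal is inserted.

{\rm(2)} For a proper pair, $d(uv)=(du)v+(-1)^{\deg u}u\,dv$.

{\rm(3)} For a proper triple, $(uv)v'=u(vv')$.

{\rm(4)} For every $u\in A(X,Y)$, one has $\Delta_Xu=u=u\Delta_Y$.}

\Proof The definitions make sense for degenerate subvarieties as well, and a product with a degenerate factor is degenerate. So we may argue before discarding degenerate cycles.

(1) Passing to a component of a face only selects some of the inequalities (2.1.a). The operator $\beta$ replaces the fiber products by open subsets. The operator $\alpha$ replaces them by vector bundles, and raises the bound by the rank. For $\eps$ and for a product, each new fiber product is contained in the image of an old one with the same bound. Inserting a diagonal changes neither the fiber products nor the bounds.

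(2) By (0.3) and base change, $p_*\delta_Y^!$ commutes with each face map and with each of the operators $\alpha_i$, $\beta_i$, $\eps_i$. The dimension bounds in (1) show that these are identities of cycles. The signs in (1.3.a) and (2.2.a) are those of a tensor product of two differential graded algebras, one for the words and one for the cubes. This gives the formula.

(3) Let $Y$ and $Z$ be the intermediate varieties. By (0.3), both sides are the push-forward of $\delta_Y^!\delta_Z^!(u\times v\times v')$, with the same sign. The bound (2.1.a) for the triple makes this an identity of cycles.

(4) The scheme $\Delta_X\times_XV$ is $V$, and $\delta_X^!(\Delta_X\times V)=[V]$ because the graph of $V\to X$ is a regular embedding of codimension $\dim X$. The other side is the same.

\sub{2.3}{Equidimensional cycles.}
A generator $V$ from $X$ to $Z$ is {\it equidimensional} if, for every face $\sigma$, all the fibers of $V_\sigma\to X$ have dimension at most
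$$\|V_\sigma\|-\dim X.$$
Let $F_W(X,Z)\subset A_W(X,Z)$ be the span of the equidimensional generators. We omit $W$ if it is $X\times Z$. Finite correspondences, and in particular graphs of morphisms, are equidimensional.

\stm{2.3.1}{Proposition}{\it The group $F_W(X,Z)$ is a subcomplex. Every composable sequence of equidimensional generators is proper, and its product is equidimensional.}

\Proof The argument for (2.2.1)(1), applied to the fibers over $X$, shows that each term of the differential preserves equidimensionality.

Let $V'$ be an equidimensional generator with source $Y$, and $L$ any scheme over $Y$. The fibers of $L\times_YV'_\sigma\to L$ have dimension at most $\|V'_\sigma\|-\dim Y$. Induction on $j$ gives (2.1.a). Taking for $L$ a fiber over $X$ of a face of $V$, we get the required bound for the fibers of the faces of $V\times_YV'$, and hence for their images.

\sub{2.4}{The category $F_S$.}
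For smooth varieties $X$ and $Y$ over $S$, the set $W=X\times_SY$ is closed in $X\times Y$. Put
$$F_S(X,Y)=F_W(X,Y),\qquad A_S(X,Y)=A_W(X,Y).$$
The complex $\cZ_W(X,Y)$ is the complex $\cZ_S(X,Y)$ of the introduction. The composition of relations contained in $X\times_SY$ and $Y\times_SZ$ is contained in $X\times_SZ$. By (2.2.1) and (2.3.1), $F_S$ is therefore a DG category. This proves Theorem A (1). It remains to compute its homology.

\section{Regularization of the diagonal}

\sub{3.1}{The cycles $\theta$ and $\eta$.}
Let $X$ be a smooth variety of dimension $r$, and let $q_1,q_2:D_X\to X$ be the two projections. We define three chains of $A(X,X)$, with the one-letter words $X$, $D_X$ and $G_X$:
$$\begin{aligned}
\Gamma_X&=\{(x,x,x)\}\subset X\times X\times X,\\
\Gamma_D&=\{(q_1(a),\,a,\,q_2(a),\,t(a))\mid t(a)\ne1\}\subset X\times D_X\times X\times\sq,\\
\theta&=\text{the restriction of $\Gamma_D$ to }X\times G_X\times X\times\sq .
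\end{aligned}$$
Their images in $X\times(X\times X)\times X$ lie in the set $\{x=y,\ y'=z\}$. This set is bounded, and its support is the diagonal. The cycle $\Gamma_D$ misses the face $\infty$, and it meets the face $0$ in the divisor $TX$. Thus the three chains are admissible, of index zero and of degrees $1$, $1$, $0$. By (1.3.a),
$$d\,\Gamma_X=\Delta_X-\alpha(\Gamma_X),\qquad d\,\Gamma_D=\alpha(\Gamma_X)-\theta.\eqno{(3.1.a)}$$
Putting $\eta=\Gamma_X+\Gamma_D$, we obtain
$$d\eta=\Delta_X-\theta,\qquad d\theta=0.\eqno{(3.1.b)}$$
The variety to which $\theta$ and $\eta$ belong will be clear from their position in a product.

\stm{3.1.1}{Proposition}{\it Let $V_1,\dots,V_q$ be composable generators, and $0\le i\le q$.

{\rm(1)} If $(V_1,\dots,V_i)$ and $(V_{i+1},\dots,V_q)$ are proper, then so is the sequence $(V_1,\dots,V_i,\theta,V_{i+1},\dots,V_q)$.

{\rm(2)} If $(V_1,\dots,V_q)$ is proper, then so is $(V_1,\dots,V_i,\eta,V_{i+1},\dots,V_q)$.

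{\rm(3)} For every generator $V$, the chain $\theta V$ is equidimensional. If $V$ is equidimensional, then so is $\eta V$.}

\Proof Put $X=X_i$ and $r=\dim X$. Consider an inequality (2.1.a) involving the inserted term. Let $L$ and $L'$ be the fiber products of the factors to its left and to its right, and let $l$ and $l'$ be their bounds in (2.1.a). If there is no factor on one side, take $X$ with the bound $r$.

(1) The cycle $\theta$ meets no face other than $\sq$. The scheme $L\times_X\theta\times_XL'$ is open in $L\times\Gm\times L'$. Its dimension is at most $l+l'+1$, and the required bound is $l+(2r+1)+l'-2r$, which is the same number.

(2) The cycle $\Gamma_X$ behaves like the diagonal. The part of $L\times_X\Gamma_D\times_XL'$ where $t\ne0$ was treated in (1). The part where $t=0$ is also the intersection with the face $0$, so it must have dimension at most $l+l'$. It is a vector bundle of rank $r$ over $L\times_XL'$, and $\dim(L\times_XL')\le l+l'-r$ by hypothesis.

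(3) Let $X$ be the source of $V$. The scheme $\theta\times_XV_\sigma$ is open in $X\times\Gm\times V_\sigma$, and it maps to the source by the first projection. Its fibers have dimension at most $\|V_\sigma\|+1$, which is the required bound. For $\eta V$, the term $\Gamma_XV$ is a copy of $V$. For $\Gamma_DV$ it remains to consider the part $TX\times_XV_\sigma$ where $t=0$. If $V$ is equidimensional, its fibers have dimension at most $r+(\|V_\sigma\|-r)$. This is the required bound on the face $0\times\sigma$.

\sub{3.2}{The moving lemma with supports.}
Let $\pi:A(X,Y)\to F(X,Y)$ be the additive map that fixes the equidimensional generators and kills the others. Define
$$h(u)=\eta\,(u-\pi u),\qquad\iota=1-dh-hd.$$

\stm{3.2.1}{Theorem}{\it Let $W\subset X\times Y$ be closed. The map $\iota$ is a deformation retraction of $A_W(X,Y)$ onto $F_W(X,Y)$. As a map to $F_W(X,Y)$ it is homotopic to $u\mapsto\theta u$. Its restriction
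$$\iota:\cZ_W(X,Y)\longrightarrow F_W(X,Y)$$
is an injective quasi-isomorphism.}

\Proof By (3.1.1), the products $\theta u$ and $\eta u$ are always defined. They lie in $A_W$ if $u$ does, since $\theta$ and $\eta$ are supported on the diagonal. By (3.1.b) and (2.2.1),
$$d(\eta u)+\eta\,du=u-\theta u.\eqno{(3.2.a)}$$
It follows that
$$\iota(u)=\theta u+d(\eta\,\pi u)+\eta\,\pi(du).$$
By (3.1.1)(3), each term lies in $F_W$, and $u\mapsto\eta\,\pi u$ is a homotopy with values in $F_W$. The map $h$ vanishes on the subcomplex $F_W$, so $\iota$ is the identity there. This proves the first two assertions. By (1.3.1), the restriction to $\cZ_W$ is a quasi-isomorphism.

Suppose that $u\in\cZ_W$ and $\iota(u)=0$. By the definition of $\iota$, the component of $\iota(u)$ with the word $G_X$ is $\theta(u-\pi u)$. This is the external product of $u-\pi u$ with $X$ and with the graph of $t$, so it vanishes only if $u=\pi u$. In that case $u=\iota(u)=0$.

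\medskip
Taking $W=X\times_SY$ gives Theorem A (2).

\sub{3.3}{Proof of Theorem A (3).}
Let $B\subset X\times Y$ and $B'\subset Y\times Z$ be locally closed. Regard $C=B\times B'$ as a scheme over $Y\times Y$ by its two middle coordinates, so that $C_Y=B\times_YB'$. Let
$$K(C)=\bigl(D_Y\ts\cZ(C_{D_Y})\bigr)\oplus\bigl(G_Y\ts\cZ(C_{G_Y})\bigr),$$
with the differential (1.3.a). There are maps of complexes
$$\cZ(B)\ts\cZ(B')\overset{\mu}{\longrightarrow}K(C)\overset{\alpha}{\longleftarrow}\cZ(C_Y),\qquad\mu(u\ts v)=u\theta v,\eqno{(3.3.a)}$$
and $\alpha$ is a quasi-isomorphism by (1.1.1). No condition on supports is needed to define $u\theta v$ here, since the letter remembers the coordinates that are projected away. The same is true of $u\Gamma_Dv$ for a proper pair $(u,v)$.

For proper pairs put $\rho(u\ts v)=\delta_Y^!(u\times v)\in\cZ(C_Y)$. By (3.1.a), the map $u\ts v\mapsto(-1)^{\deg u}u\Gamma_Dv$ is a homotopy between $\alpha\rho$ and $\mu$ on the subcomplex spanned by the proper pairs. All these maps commute with restriction to open subsets of $B$ and $B'$, and with inclusion of closed subsets.

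Suppose first that $B$ and $B'$ are closed, and proper over $X$ and $Y$. Then $K(C)$ is a subcomplex of $A_{B\circ B'}(X,Z)$. In the larger complex, the letter $Y$ provides a homotopy between $\alpha$ and $p_{13\,*}$. By (3.2.a) and (3.2.1), $\mu$ is homotopic there to $u\ts v\mapsto\theta u\theta v$, and so to $u\ts v\mapsto\iota(u)\iota(v)$. Hence our composition is, in the derived category,
$$p_{13\,*}\,\alpha^{-1}\mu:\ \cZ(B)\ts\cZ(B')\longrightarrow\cZ(B\circ B').\eqno{(3.3.b)}$$

If $u$ and $v$ have degree zero, the closure of $u\theta v$ in $C_{D_Y}\times\sq$ is admissible. Its boundary is the specialization of $u\times v$ to the normal cone. By the definition of the Gysin map [11, \S\S5.2, 6.2], the class (3.3.b) is then $p_{13\,*}\delta_Y^!(u\times v)$. This is the composition of [8].

Now assume the hypotheses of [12]. Let $U$ and $U'$ be the complements of $X\times_SY$ and $Y\times_SZ$. The complex $F^H(X,Y)$ is the total complex of $\cZ(X\times Y)\to\cZ(U)$. Form the total complexes of the terms of (3.3.a), and of the map $\rho$, over the square of pairs
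$$(B,B')\in\{X\times Y,\ U\}\times\{Y\times Z,\ U'\}.$$
By (L), the terms of (3.3.a) for the pair $(X\times_SY,\ Y\times_SZ)$ map quasi-isomorphically to these total complexes. The proper pairs span a quasi-isomorphic subcomplex of $F^H(X,Y)\ts F^H(Y,Z)$ by [12, (1.9)]. So $\rho$ defines a morphism
$$\cZ(X\times_SY)\ts\cZ(Y\times_SZ)\longrightarrow\cZ(X\times_SY\times_SZ)$$
in the derived category. Up to the sign convention for tensor products, Hanamura's composition is this morphism followed by $p_{13\,*}$; see [12, (2.4), (2.11)]. The homotopy between $\alpha\rho$ and $\mu$ passes to the total complexes, since it commutes with restriction. Thus the morphism equals $\alpha^{-1}\mu$, and the two compositions agree by (3.3.b).

\sub{3.4}{Symbols.}
For integers $i$ and $j$, let $F_S((X,i),(Y,j))$ be the summand of $F_S(X,Y)$ of index $\dim Y-\dim X+i-j$. Since indices add, the finite formal sums of pairs $(X,i)$, called symbols in [12], form a DG category. If $Y$ is proper over $S$, then
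$$H_n\,F_S((X,i),(Y,j))=\CH_{\dim Y+i-j}(X\times_SY,n).$$

One obtains a structure with the properties listed in the introduction of [12] by taking, for every sequence of varieties and every segmentation of it, the full tensor product
$$F_S(X_1,X_2)\ts\cdots\ts F_S(X_{n-1},X_n).$$
The quasi-isomorphisms between segmentations are now identities, and the maps that forget a variety are compositions. The diagonal cycles are $\Delta\ts\cdots\ts\Delta$, and the diagonal extension inserts identities. The twisted complexes of Bondal and Kapranov [3] give a triangulated category generated by the symbols, with the groups above as morphisms between their shifts. Finally, a morphism $S\to S'$ induces a DG functor $F_S\to F_{S'}$, given by inclusions of complexes.

\section{The $A_\infty$-structure on the cycle complexes}

In this section we prove Theorem B. It suffices to treat $S=\Spec k$, provided that all the maps we construct respect supports, for they then restrict to the complexes over any $S$. We drop $S$ from the notation. All maps will preserve the index.

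\sub{4.1}{Notation.}
Let $s\cZ$ be the suspension of $\cZ$, so that $\deg(su)=\deg u+1$. Let $\mathcal B$ be the sum of the tensor products
$$s\cZ(X_0,X_1)\ts\cdots\ts s\cZ(X_{q-1},X_q),\qquad q\ge1,$$
with the deconcatenation coproduct. An $A_\infty$-structure is a coderivation $b$ of $\mathcal B$ of degree $-1$ with $bb=0$. Its components $b_q:(s\cZ)^{\ts q}\to s\cZ$ are the suspended forms of the operations $m_q$. Our conventions are
$$b_1(su)=-s\,\partial u,\qquad b_2(su,sv)=(-1)^{\deg u+1}s\,m_2(u,v).$$
We also write $b_1$ for the induced differential of the tensor powers.

An $A_\infty$-functor to the DG category $F$, identical on objects, amounts to a map $\tau:\mathcal B\to F$ of degree $-1$ such that
$$d\tau+\tau b=\tau*\tau.\eqno{(4.1.a)}$$
Here $\tau*\tau$ is the coproduct, followed by $\tau\ts\tau$ and by the composition in $F$. A multilinear map {\it respects supports} if its value on generators $V_1,\dots,V_q$ is supported on $|V_1|\circ\cdots\circ|V_q|$. Composites of such maps respect supports.

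\sub{4.2}{The solution on proper sequences.}
The proper sequences of generators span a subcoalgebra $\mathcal P\subset\mathcal B$. On it define $m_2$ by $(*)$, and put $b_q=0$ for $q\ge3$. By (2.2.1), $b$ preserves $\mathcal P$ and $bb=0$. Define
$$\tau_q(su_1,\dots,su_q)=\theta\,u_1\,\eta\,u_2\,\eta\cdots\eta\,u_q.\eqno{(4.2.a)}$$
By (3.1.1) this product is defined and lies in $F$. These maps respect supports.

\stm{4.2.1}{Lemma}{\it Equation {\rm(4.1.a)} holds on $\mathcal P$.}

\Proof Differentiate (4.2.a) by the Leibniz rule. The terms containing some $\partial u_i$ add up to $-\tau_qb_1$. Put $\nu_i=\deg(su_1)+\cdots+\deg(su_i)$. The factor $\eta$ following $u_i$ contributes $(-1)^{\nu_i-1}$ times the product in which it is replaced by $\Delta-\theta$. This contribution is
$$-(-1)^{\nu_i}\tau_{q-1}(\dots,s(u_iu_{i+1}),\dots)+(-1)^{\nu_i}\tau_i(su_1,\dots,su_i)\,\tau_{q-i}(su_{i+1},\dots,su_q).$$
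The first terms cancel those of $\tau b$ that involve $b_2$. The second terms add up to $\tau*\tau$.

\sub{4.3}{Extension to all sequences.}
The following argument is a relative form of Kadeishvili's construction [15].

\stm{4.3.1}{Proposition}{\it The maps $b$ and $\tau$ extend from $\mathcal P$ to $\mathcal B$ in such a way that $bb=0$, equation {\rm(4.1.a)} holds, and all components respect supports.}

\Proof The maps $b_1$ and $\tau_1$ are defined everywhere. For a closed set $W\subset X_0\times X_q$, consider the complex
$$N_W=s\cZ_W(X_0,X_q)\oplus F_W(X_0,X_q),\qquad d_N(x,y)=(b_1x,\ dy+\tau_1x).$$
It is the cone of $u\mapsto\theta u$, so it is acyclic by (3.2.1).

Let $q\ge2$. Suppose that the components with fewer than $q$ arguments have been extended, and satisfy the equations with fewer than $q$ arguments. For the moment set the other components equal to zero. Let $R$ be the component of $bb$ from $(s\cZ)^{\ts q}$ to $s\cZ$, and put $E=d\tau+\tau b-\tau*\tau$. One has the formal identities
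$$b(bb)=(bb)b,\qquad dE-Eb=-\tau bb-E*\tau+\tau*E.$$
On $(s\cZ)^{\ts q}$ they reduce to $b_1R=Rb_1$ and $dE+\tau_1R=Eb_1$. In other words, $\omega=(R,E)$ satisfies $d_N\omega=\omega b_1$. The map $\omega$ respects supports. The equations with $q$ arguments say that $g=(b_q,\tau_q)$ must satisfy
$$d_Ng+gb_1=-\omega.\eqno{(4.3.a)}$$

On proper sequences the values given in (4.2) solve this equation. These sequences span a subcomplex. We define $g$ on the other basis elements $x=sV_1\ts\cdots\ts sV_q$ by induction on the degree, which is bounded below. The element $-\omega(x)-g(b_1x)$ is already defined. It lies in $N_W$ for $W=|V_1|\circ\cdots\circ|V_q|$, and it is a cycle by (4.3.a) applied to $b_1x$. Let $g(x)$ be an element of $N_W$ with this boundary. This completes both inductions.

\medskip
We now have an $A_\infty$-structure satisfying (1) and (2) of Theorem B, and $\tau$ is a quasi-isomorphism from it to $F$.

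\sub{4.4}{Units.}
The pairs $(\Delta,u)$ and $(u,\Delta)$ are always proper. So $e=s\Delta$ satisfies
$$b_1e=0,\qquad b_2(e,x)=-x,\qquad b_2(x,e)=(-1)^{\deg x}x.\eqno{(4.4.a)}$$
It remains to make $b_q$ vanish, for $q\ge3$, when one of its arguments is $e$. We use the normalization procedure of [23, Lemma 2.1]. We repeat it in order to see that it works over $\ZZ$ and preserves (1) and (2).

Call a multilinear map {\it $j$-normalized} if it vanishes whenever one of its first $j$ arguments is $e$, and {\it normalized} if this holds for all its arguments. Let $I_j$ be the operator inserting $e$ after the $j$-th argument, with the Koszul sign. It anticommutes with $b_1$. For multilinear maps let $c\bullet c'=\sum c\,(1\ts\cdots\ts c'\ts\cdots\ts1)$, and let $[c,c']$ be the graded commutator for this product.

\stm{4.4.1}{Lemma}{\it If $c$ is $j$-normalized, or normalized, then so is $[b_2,c]$. If $c$ is $j$-normalized, has odd degree and has more than $j$ arguments, then
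$$c-[b_2,c]I_j+[b_2,cI_j]$$
is $(j+1)$-normalized.}

\Proof Put $e$ in one of the places in question. In $[b_2,c]$, the two terms in which this $e$ is an argument of $b_2$ cancel by (4.4.a). The other terms vanish by hypothesis. This proves the first assertion, and shows that the displayed map is $j$-normalized.

Now evaluate on $x=(x_1,\dots,x_j,e,y_1,\dots,y_l)$. In $[b_2,c]I_j$ and in $[b_2,cI_j]$, the terms in which $b_2$ acts to the left of $e$ vanish, because $e$ moves to the $j$-th place. The terms in which $b_2$ acts to the right of $e$ are the same in the two expressions. There remain the terms in which an $e$ is an argument of $b_2$. In $[b_2,cI_j]$ there are two of them, and they cancel. In $[b_2,c]I_j$ there are two adjacent copies of $e$, so there are three such terms. By (4.4.a) their sum is $c(x)-c(x)+c(x)$. Thus the displayed map vanishes on $x$.

\medskip
Let $q\ge3$ and $0\le j<q$. Suppose that $b_i$ is normalized for $3\le i<q$, and that $b_q$ is $j$-normalized. Let $\Phi$ be the automorphism of the coalgebra $\mathcal B$ whose only non-zero components are
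$$\Phi_1=1,\qquad\Phi_{q-1}=-b_qI_j,\qquad\Phi_q=-b_{q+1}I_j,$$
and put $b'=\Phi b\Phi^{-1}$. Compose with $I_j$ the equations $bb=0$ in $q$ and in $q+1$ arguments. By the hypothesis, (4.4.a) and the first assertion of the lemma, they give
$$[b_1,\Phi_{q-1}]=0,\qquad[b_1,\Phi_q]=[b_2,b_q]I_j.$$
Comparing components in $b'\Phi=\Phi b$, we find $b_i'=b_i$ for $i<q$, and
$$b'_q=b_q-[b_1,\Phi_q]-[b_2,\Phi_{q-1}]=b_q-[b_2,b_q]I_j+[b_2,b_qI_j].$$
This map is $(j+1)$-normalized by the lemma.

The components of $\Phi$ respect supports. By (2.2.1)(1), $I_j$ preserves $\mathcal P$, so $\Phi$ is the identity on $\mathcal P$. Hence $b'$ still satisfies (1) and (2), and $\tau\Phi^{-1}$ is a quasi-isomorphism to $F$ that respects supports. Repeat this step for $j=0,\dots,q-1$, and then for the next value of $q$. Each component of $b$ and of $\tau$ changes only finitely many times. The limit satisfies (3) as well, and Theorem B is proved.

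\section{The obstruction to strict associativity}

Theorem C is in the spirit of Samuel's theorem [22] that rational equivalence is the finest adequate equivalence relation. Here associativity takes the place of the assumption that cycles can be moved.

\sub{5.1}{Proof of Theorem C.}
Fix a smooth variety $X$ over $S$. To a cycle $c$ on $\PP^3$ attach the self-correspondence $\tilde c$ of $X\times\PP^3$, the image of $X\times c$ under the diagonal embedding. Put $\langle c\rangle=\phi(\tilde c)$. If $c$ and $c'$ meet properly in $\PP^3$, then $(\tilde c,\tilde c')$ is a proper pair, and so
$$\langle c\rangle\langle c'\rangle=\langle c\cdot c'\rangle.$$

In homogeneous coordinates $x,y,z,w$, consider the planes $H=\{x=0\}$ and $H'=\{y=0\}$, and the line $L=H\cap H'$. Then $\langle H\rangle\langle H'\rangle=\langle L\rangle=\langle H'\rangle\langle H\rangle$. Multiply on the right by $\langle Q\rangle$, where $Q$ is an irreducible surface different from $H$ and $H'$. Associativity gives
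$$\langle H\rangle\langle H'\cdot Q\rangle=\langle H'\rangle\langle H\cdot Q\rangle.\eqno{(5.1.a)}$$
For the plane $Q=\{x=y\}$ this says that $\langle H\rangle\langle L\rangle=\langle H'\rangle\langle L\rangle$. For the quadric $Q=\{xz=yw\}$ one has
$$H'\cdot Q=L+\{y=z=0\},\qquad H\cdot Q=L+\{x=w=0\}.$$
The two residual lines meet $H$ and $H'$ respectively in the points $P=(0:0:0:1)$ and $P'=(0:0:1:0)$, and they do so transversally. Subtracting the two instances of (5.1.a), we obtain
$$\langle P\rangle=\langle P'\rangle.$$

Compose on the left with the correspondence $\Delta_X\times\PP^3$ from $X$ to $X\times\PP^3$. Then compose on the right with $\Delta_X\times\Lambda$, where $\Lambda\subset\PP^3\times\PP^1$ is the closure of the graph of $z/w$. All the pairs involved are proper, since this rational map is defined at $P$ and $P'$. Its values there are $0$ and $\infty$. It follows that $\phi(\gamma_0)=\phi(\gamma_\infty)$, where $\gamma_a$ is the graph of the section $X\to X\times\PP^1$ at $a$.

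Finally, let $W\subset X\times_SY$ be closed and proper over $X$, and let $V\subset W\times\PP^1$ be a subvariety dominating $\PP^1$. Regard $V$ as a correspondence from $X\times\PP^1$ to $Y$. The pair $(\gamma_a,V)$ is proper, and its composition is the fiber $V(a)$. Hence $\phi(V(0))=\phi(V(\infty))$. The cycles $V(0)-V(\infty)$ generate rational equivalence. The only auxiliary varieties used were $X\times\PP^1$ and $X\times\PP^3$, which are projective over $S$ if $X$ is. This proves Theorem C.

\sub{5.2}{Remarks.}
(1) Since $\gamma_0\ne\gamma_\infty$ for non-empty $X$, a system $\phi$ as in Theorem C is never injective. Applied to the identity maps, this shows that no operation $m_2$ extending $(*)$ is associative, even in degree zero.

(2) Consider any composition on the cycle complexes that respects supports and induces the refined composition on Chow groups with supports. By (0.3), it agrees with $(*)$ on proper pairs of degree zero. So it is not associative either.

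(3) The choices made in \S4 cannot be avoided. For a line $L\subset\PP^2$, embedded diagonally in $\PP^2\times\PP^2$, the chain $m_2(L,L)$ is a zero-cycle of degree one on $L$. If $k$ is infinite, no such cycle is invariant under the automorphisms of $(\PP^2,L)$.

\section{Products of correspondences}

In this section we prove Theorem A (4).

\sub{6.1}{Alternating cycles.}
The group $(\ZZ/2)^n\rtimes\mathfrak S_n$ acts on $\sq^n$ by inversions and permutations of the coordinates. Let $\cZ^{\rm alt}(M,n)$ be the largest quotient of $\cZ(M,n)\ts\QQ$ on which each inversion and each transposition acts by $-1$. These groups form a quotient complex. Averaging identifies it with a direct summand, compatibly with flat pull-back and proper push-forward.

If $M$ is quasi-projective, the map $\cZ(M)\ts\QQ\to\cZ^{\rm alt}(M)$ is a quasi-isomorphism [17, Theorem 4.11]. Its kernel satisfies (L), being a natural direct summand. By noetherian induction the map is therefore a quasi-isomorphism for every $M$. In particular, (1.1.1) holds for $\cZ^{\rm alt}$.

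\sub{6.2}{The category $F_S^\QQ$.}
Let $A^\QQ_W$ be the quotient of $A_W\ts\QQ$ by the relations of (6.1) and by the relations
$$w\ts V=\pm\,g(w)\ts g(V).$$
Here $g$ permutes the letters and the corresponding factors of $T_w$, and the sign is the Koszul sign for the degrees of the letters. Boundedness, supports and equidimensionality are invariant under these permutations. Define $F^\QQ_W\subset A^\QQ_W$ in the same way. The signs in (1.3.a) and (2.2.a) are such that the differential and the composition pass to the quotients. We obtain a DG category $F^\QQ_S$.

\stm{6.2.1}{Proposition}{\it The map $F_W\ts\QQ\to F_W^\QQ$ is a quasi-isomorphism.}

\Proof Filter $A^\QQ_W$ by the length of the words. The graded piece of length $m\ge1$ is the complex of $\mathfrak S_m$-coinvariants of the alternating version of the graded piece in (1.3.1). The latter is acyclic by the same proof, and coinvariants are exact over $\QQ$. Together with (6.1), this shows that $A_W\ts\QQ\to A_W^\QQ$ is a quasi-isomorphism.

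Left multiplications by $\theta$ and $\eta$ pass to $A_W^\QQ$. By (3.2.a) and (3.1.1)(3), the inclusion $F_W^\QQ\subset A_W^\QQ$ is a homotopy equivalence, as is $F_W\subset A_W$. The assertion follows.

\sub{6.3}{The external product.}
For generators from $X$ to $Y$ and from $X'$ to $Y'$, put
$$(w\ts V)\boxtimes(w'\ts V')=(-1)^{n\deg w'}\,ww'\ts(V\times V'),$$
where $\sq^n$ is the cube of $V$. This is a chain from $X\times X'$ to $Y\times Y'$. Indeed (B) holds if the letters of $w$ are numbered first, and the support is contained in $|V|\times|V'|$. The product preserves equidimensionality, satisfies the Leibniz rule, and passes to the quotients of (6.2). It takes a pair of diagonals to the diagonal.

By (0.3), the chains $(u\boxtimes u')(v\boxtimes v')$ and $(uv)\boxtimes(u'v')$ are given by the same cycle, except that the letters and the cubical coordinates of $u'$ are exchanged with those of $v$. In the quotient this exchange contributes only its Koszul sign, so that
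$$(u\boxtimes u')(v\boxtimes v')=(-1)^{\deg u'\deg v}\,(uv)\boxtimes(u'v').$$
Thus $\boxtimes$ is a DG functor $F_S^\QQ\ts F_{S'}^\QQ\to F^\QQ_{S\times S'}$.

For the associativity, unit and symmetry constraints we take the graphs of the usual isomorphisms between products of varieties. Composing with such a graph transports a cycle along the isomorphism. So the first two constraints are natural, and the third is natural by the same exchange of letters and coordinates. The coherence identities hold because they hold for the isomorphisms of varieties. This completes the proof of Theorem A.

\sub{6.4}{Remark.}
Denominators are needed here. Suppose that $F_{\Spec k}$ had a symmetric monoidal structure extending the product of varieties and of their morphisms, and inducing the external product on homology. Then $F(\Gm,\Spec k)$ would be a torsion-free graded commutative algebra, in which every element of degree one has square zero. But if $\operatorname{char}k\ne2$, the class of the coordinate $t$ has non-zero square $\{t,t\}=\{t,-1\}$ in $\CH^2(k(t),2)=K_2^M(k(t))$; see [25] for this isomorphism.

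\bigskip
{\bf References.}
\smallskip

[1] Bloch, S.: Algebraic cycles and higher $K$-theory, Adv. Math. 61 (1986), 267--304.

[2] Bloch, S.: The moving lemma for higher Chow groups, J. Algebraic Geom. 3 (1994), 537--568.

[3] Bondal, A. and Kapranov, M.: Enhanced triangulated categories, Math. USSR Sbornik 70 (1991), 93--107.

[4] Bondarko, M.: Differential graded motives: weight complex, weight filtrations and spectral sequences for realizations; Voevodsky versus Hanamura, J. Inst. Math. Jussieu 8 (2009), 39--97.

[5] Chatzistamatiou, A. and R\"ulling, K.: Higher direct images of the structure sheaf in positive characteristic, Algebra Number Theory 5 (2011), 693--775.

[6] Cisinski, D.-C. and D\'eglise, F.: Integral mixed motives in equal characteristic, Doc. Math., Extra Volume Merkurjev (2015), 145--194.

[7] Connes, A.: Noncommutative Geometry, Academic Press, 1994.

[8] Corti, A. and Hanamura, M.: Motivic decomposition and intersection Chow groups I, Duke Math. J. 103 (2000), 459--522.

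[9] de Rham, G.: Vari\'et\'es diff\'erentiables, Hermann, 1955.

[10] Friedlander, E. and Voevodsky, V.: Bivariant cycle cohomology, in Cycles, Transfers, and Motivic Homology Theories, Ann. of Math. Studies 143, 2000.

[11] Fulton, W.: Intersection Theory, Springer, 1984.

[12] Hanamura, M.: Cycle theory of relative correspondences, arXiv preprint, January 2014.

[13] Hanamura, M.: Quasi DG categories and mixed motivic sheaves, arXiv:1401.0144.

[14] Jin, F.: Borel--Moore motivic homology and weight structure on mixed motives, arXiv:1502.03956.

[15] Kadeishvili, T.: On the homology theory of fibre spaces, Russian Math. Surveys 35 (1980), 231--238.

[16] Kriz, I. and May, J. P.: Operads, algebras, modules and motives, Ast\'erisque 233 (1995).

[17] Levine, M.: Bloch's higher Chow groups revisited, Ast\'erisque 226 (1994), 235--320.

[18] Levine, M.: Techniques of localization in the theory of algebraic cycles, J. Algebraic Geom. 10 (2001), 299--363.

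[19] Levine, M.: Smooth motives, in Motives and Algebraic Cycles, Fields Inst. Commun. 56, 2009.

[20] Park, J.: On localization for cubical higher Chow groups, Tohoku Math. J. 75 (2023).

[21] Rost, M.: Chow groups with coefficients, Doc. Math. 1 (1996), 319--393.

[22] Samuel, P.: Relations d'\'equivalence en g\'eom\'etrie alg\'ebrique, Proc. Internat. Congress Math. 1958, 470--487.

[23] Seidel, P.: Fukaya Categories and Picard--Lefschetz Theory, European Math. Soc., 2008.

[24] Spitzweck, M.: A commutative $\PP^1$-spectrum representing motivic cohomology over Dedekind domains, M\'em. Soc. Math. France 157 (2018); arXiv:1207.4078.

[25] Totaro, B.: Milnor $K$-theory is the simplest part of algebraic $K$-theory, $K$-Theory 6 (1992), 177--189.

\end{document}
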